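\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\vF}{\mathcal F}
\newcommand{\vG}{\mathcal G}
\newcommand{\vH}{\mathcal H}
\newcommand{\vN}{\mathcal N}
\newcommand{\vW}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\inp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

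\title[Scattering theory on slowly expanding ends]{Scattering theory on convex ends with arbitrarily slow expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and completeness of a modified wave operator for Schr\"odinger operators on manifolds with convex expanding ends. No asymptotic form of the metric is assumed. Ito and Skibsted treated ends with $\nabla^2r^2\ge\sigma g$ for some $\sigma>1$. We cover every $\sigma>0$ and, under an upper bound on the second fundamental form, arbitrarily slow expansion. Long-range potentials are allowed, with bounds on their radial derivative only. The modifier solves a first order evolution equation on the angular manifolds. When the reciprocal of the expansion rate is short-range the modifier can be dropped, and we obtain the theorem of Ito and Skibsted under integral conditions in place of power bounds. For warped products the integrability of this reciprocal is necessary.
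\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

This paper describes the large time behaviour of the Schr\"odinger evolution on a manifold whose ends are convex and expand, possibly very slowly. Our starting point is a theorem of Ito and Skibsted \cite[Theorem 1.5]{IS1}. Without any asymptotic model for the metric, it gives existence and completeness of a wave operator provided that the distance function $r$ and the potential $V$ satisfy
\begin{equation}\label{eq:IS}
\nabla^2r^2\ge\sigma g\ \text{ with }\sigma>1,\qquad |\d\Delta r^2|=O(r^{-1/2-\kappa}),\qquad V=O(r^{-1-\eta})
\end{equation}
at infinity, for some $\kappa\in(0,1/2)$ and $\eta>0$.

The same authors later included hyperbolic ends, obstacles and long-range potentials. Their Rellich theorem and limiting absorption principle \cite{IS2} hold for every $\sigma>0$. However, their stationary scattering theory \cite{IS3}, on which the time-dependent theory \cite{IS4} is built, still requires $\sigma>1$. An example in \cite{IS3} shows that scalar WKB asymptotics can fail at the border of its parameter range. For $\sigma\le1$ the angular Laplacian may be long-range. In this regime Itozaki \cite{It} proved completeness for short-range perturbations of polynomially growing warped products, where the modifier is found by separating variables. On $\R^3$, Denisov \cite{De} proposed an evolution equation on the sphere as a modifier for potentials with bounds on radial derivatives only. He proved existence of the wave operator for decay $r^{-\tau}$ with $\tau>1/2$, but did not treat completeness. We use a modifier of this kind to prove existence and completeness for all $\sigma>0$ and $\tau>0$, and also for ends that expand more slowly than any power.

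Let $(M,g)$ be a connected complete Riemannian manifold of dimension $d\ge2$. We study the self-adjoint operator
\[
H=-\tfrac12\Delta+V\quad\text{on }\vH=L^2(M),\qquad V\in L^\infty(M;\R).
\]
The end structure is that of \cite{IS1}.

\begin{cond}[Ends]\label{c:ends}
There is a relatively compact open set $O$ with smooth boundary $S$ such that the outward normal exponential map is a diffeomorphism of $(0,\infty)\times S$ onto $E=M\setminus\overline O$.
\end{cond}

Put $r=\operatorname{dist}(\cdot,O)$. On $E$ we have $g=\d r^2+\ell$, where $\ell=\ell_r$ is the metric of the level set $S_r\cong S$, and $\nabla^2r=\frac12\partial_r\ell$. We write $\nabla'$ for the gradient along $S_r$.

\begin{cond}[Expansion]\label{c:exp}
There are constants $C,m\ge0$ and a function $f\in C^1([0,\infty))$ with $f\ge1$, $f'>0$ and $f(r)\to\infty$ such that, with $\theta=f'/f$,
\begin{equation}\label{eq:conv}
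\tfrac12\theta\,\ell\le\nabla^2r\le C\theta f^m\,\ell\quad\text{for large }r.
\end{equation}
\end{cond}

We call a function or vector field on $E$ \emph{short-range} if for large $r$ it is bounded by $\beta(r)$, where $\beta$ is positive, continuous and integrable, and $\beta=o(\theta)$. If $\theta\ge c/r$ with $c>0$, any decreasing integrable bound is sufficient. The remaining condition concerns the mean curvature $\Delta r$ and the effective potential
\[
q=V+\tfrac18(\Delta r)^2+\tfrac14\partial_r\Delta r.
\]

\begin{cond}[Mean curvature and potential]\label{c:pot}
There is a splitting $q=q_1+q_2$ into bounded real functions on $\overline E$, with $q_1$ and $\partial_rq_1$ continuous, such that $fq_1\to0$ uniformly as $r\to\infty$ and
\[
f^{1/2}\nabla'\Delta r,\qquad \partial_r(fq_1),\qquad q_2
\]
are short-range.
\end{cond}

Since $q$ and $V$ are bounded, $\partial_r\Delta r\le C-\frac12(\Delta r)^2$. Together with the lower bound in \eqref{eq:conv} this shows that $\Delta r$, $\nabla^2r$ and $\theta$ are bounded. In particular $q\to0$. It also follows that \emph{the upper bound in \eqref{eq:conv} is automatic} if $\liminf r\theta>0$ or if $1/f$ is short-range, because then $\theta f^m$ is bounded below for some $m$.

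Write the volume element on $E$ as $\rho\,\d r\,\d S$, so that $\partial_r\ln\rho=\Delta r$, and let $\vG=L^2(S,\d S)$. We identify a function $u$ on $E$ with the $\vG$-valued function $u(r)=\rho^{1/2}u(r,\cdot)$. Then $\vH_\aux:=L^2(E)=L^2(\R_+;\vG)$, and on $E$
\begin{equation}\label{eq:H}
2H=-\partial_r^2+A(r)+2q_2;\qquad A=L+2q_1,\quad L=-\rho^{1/2}\Delta_{S_r}\rho^{-1/2}\ge0.
\end{equation}
For $k>0$ define bounded self-adjoint operators $K_k(r)$ and unitary operators $Y_k(r)$ on $\vG$ by
\begin{equation}\label{eq:K}
K_k=\bigl(k^2-\min\{A,f^{-1/2}\}\bigr)_+^{1/2},\qquad \partial_rY_k=\i K_kY_k,\quad Y_k(0)=1.
\end{equation}
Both are norm continuous in $(k,r)$. For $h\in L^2(\R_+;\vG)$ with compact support in $(0,\infty)$, the comparison dynamics is
\begin{equation}\label{eq:U}
\bigl(\widetilde U(t)h\bigr)(r)=(2\pi)^{-1/2}\int_0^\infty\e^{-\i tk^2/2}\,Y_k(r)h(k)\,\d k,
\end{equation}
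extended by zero to $O$. This function belongs to $\vH$ by Lemma~\ref{l:norm} below.

\begin{thm}\label{t:main}
Suppose Conditions \ref{c:ends}--\ref{c:pot}. Then $H$ has no positive eigenvalues and no singular continuous spectrum, and its continuous subspace is $\vH_{\rm c}=1_{(0,\infty)}(H)\vH$. For every $h$ as above the limit
\[
W_+h=\lim_{t\to+\infty}\e^{\i tH}\widetilde U(t)h
\]
exists. The operator $W_+$ extends to a unitary map of $L^2(\R_+;\vG)$ onto $\vH_{\rm c}$, and $W_+^*HW_+$ is multiplication by $k^2/2$.
\end{thm}

The adjoint of $W_+$ is read off from the outgoing solutions.

\begin{thm}\label{t:stat}
Suppose Conditions \ref{c:ends}--\ref{c:pot}. Let $\phi\in\vH$ have compact support. For every $k>0$ the limit $u_k=(H-k^2/2-\i0)^{-1}\phi$ exists in $H^2_\loc(M)$, and there is a unique $\xi(k)\in\vG$ with
\begin{equation}\label{eq:WKB}
\lim_{R\to\infty}\frac1{f(R)}\int_0^R\|u_k(r)-Y_k(r)\xi(k)\|^2f'(r)\,\d r=0.
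\end{equation}
The map $(\vF\phi)(k)=-\i(2\pi)^{-1/2}k\,\xi(k)$ extends to a partial isometry $\vF$ of $\vH$ onto $L^2(\R_+;\vG)$ with initial space $\vH_{\rm c}$, and $\vF^*=W_+$.
\end{thm}

The free propagator $U(t)$ of \cite{IS1} is a unitary operator on $\vH$ which acts on $\vH_\aux$ by $(U(t)h)(r)=t^{-1/2}\e^{\i r^2/2t}h(r/t)$. Let $P_\aux$ and $P_{\rm c}$ be the projections onto $\vH_\aux$ and $\vH_{\rm c}$.

\begin{thm}\label{t:short}
Suppose Conditions \ref{c:ends}--\ref{c:pot} and that $1/f$ is short-range. Then Theorems \ref{t:main} and \ref{t:stat} also hold with $K_k=k$. The limits
\[
\Omega_+=\slim_{t\to+\infty}\e^{\i tH}U(t)P_\aux,\qquad \widetilde\Omega_+=\slim_{t\to+\infty}U(t)^*\e^{-\i tH}P_{\rm c}
\]
exist, and $\widetilde\Omega_+=\Omega_+^*$, $\Omega_+^*\Omega_+=P_\aux$, $\Omega_+\Omega_+^*=P_{\rm c}$.
\end{thm}

This contains \cite[Theorem 1.5]{IS1}. Indeed, \eqref{eq:IS} gives $\Delta r=O(r^{-1/2-\kappa})$ and $|\d\Delta r|=O(r^{-3/2-\kappa})$, and $\nabla^2r^2=2\,\d r^2+2r\nabla^2r$. So one can take $q_1=0$ and $f=(1+r)^{1+\epsilon}$ with $0<\epsilon<\min\{\sigma-1,2\kappa\}$. A small power for $f$ gives the whole range of $\sigma$.

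\begin{corollary}[All positive exponents]\label{cor:power}
Suppose Condition \ref{c:ends}, and let $q=q_1+q_2$ with $q_1,q_2$ real and bounded, $q_1,\partial_rq_1$ continuous and $q_1\to0$. Suppose that for some $\sigma,\tau>0$ and all large $r$
\[
\nabla^2r^2\ge\sigma g,\qquad |\nabla'\Delta r|+|\partial_rq_1|+|q_2|\le Cr^{-1-\tau}.
\]
Then Theorems \ref{t:main} and \ref{t:stat} hold with $f=(1+r)^\nu$ for any $0<\nu<\min\{\sigma,\tau\}$.
\end{corollary}

\begin{remarks}
\begin{enumerate}[1),leftmargin=*]
\item If $q_1$ tends to a nonzero constant, as on hyperbolic space, subtract that constant from $V$. Complex conjugation gives the corresponding results for $t\to-\infty$, and hence a unitary scattering operator.

\item Our results do not contain those of \cite{IS3,IS4}, which admit more general radius functions, obstacles and effective potentials. When $f$ grows more slowly than any power, we have not been able to remove the upper bound in \eqref{eq:conv}.

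\item The localization operators of Subsection~\ref{ss:loc} are built from resolvents that increase with $r$. This idea, and the way we remove the localization, adapt the use of $(1+t^{1+\delta_1}W(t))^{-1}$ in \cite{IS1}. The modifier requires other functions of $A(r)$, whose derivatives have no sign. The main new step is to match such a function to high order by a linear combination of monotone resolvents with distinct poles.

\item The functional $\Phi$ below goes back to Kato \cite{Ka}. Limiting absorption for operator-valued equations like \eqref{eq:H}, proved by compactness and uniqueness, is classical; see \cite{Sa}. The construction of $\vF$ from the asymptotics and the flux of $u_k$ follows the usual scheme, as in \cite{IS3}. We prove the resolvent estimates here because our hypotheses are not of power type.
\end{enumerate}
\end{remarks}

\section{Examples and borderline cases}\label{sec:ex}

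\subsection{Examples}

\subsubsection{Slowly opening ends}
Let $V=0$ and $\ell_r=f(r)^2\gamma_r$, where $\gamma_r$ is a smooth family of metrics on $S$ with a common volume form and $-\theta\gamma_r\le\partial_r\gamma_r\le\theta\gamma_r$. Then
\[
\tfrac12\theta\ell\le\nabla^2r\le\tfrac32\theta\ell,\qquad \Delta r=(d-1)\theta,\qquad q=\tfrac18(d-1)^2\theta^2+\tfrac14(d-1)\theta'.
\]
Theorem~\ref{t:main} applies if $f$ equals $r^\nu$ with $\nu>0$, $\ln r$ or $\ln\ln r$ for large $r$. For $d\ge3$ the metrics $\gamma_r$ need not converge and the variables need not separate. No bound is imposed on their angular derivatives.

\subsubsection{Euclidean space}
Let $M=\R^d$ and $V=V_1+V_2$, where $V_1\in C^1$ tends to zero and $|\partial_rV_1|+|V_2|=O(r^{-1-\tau})$ for some $\tau>0$. Corollary~\ref{cor:power} gives asymptotic completeness without any bound on $\nabla'V_1$. The existence theorem of \cite{De} assumes $d=3$, $\tau>1/2$ and a bound on $\partial_r^2V$, and uses the linearization in $A$ of the square root in \eqref{eq:K}.

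\subsubsection{Logarithmic conditions}
With $f=r(\ln r)^{1+\epsilon}$ for large $r$, Theorem~\ref{t:short} applies if
\[
\nabla^2r^2\ge\Bigl(1+\frac{1+\epsilon}{\ln r}\Bigr)g,\qquad |\nabla'\Delta r|\le\frac{C}{r^{3/2}(\ln r)^{3/2+\epsilon}},\qquad |q|\le\frac C{r(\ln r)^{1+\epsilon}}.
\]

\subsection{Borderline cases}
Some expansion is needed in Theorem~\ref{t:main}. On the cylinder $\R\times S^1$ we have $\nabla^2r=0$. A nonzero potential $V\le0$ in $C_{\rm c}^\infty(\R)$ produces, by separation of variables, infinitely many positive eigenvalues. In particular Corollary~\ref{cor:power} fails for $\sigma=0$.

The integrability of $1/f$ is needed in Theorem~\ref{t:short}.

\begin{proposition}\label{p:sharp}
Let $\ell_r=f(r)\gamma$ for a fixed metric $\gamma$, and suppose Conditions \ref{c:ends}--\ref{c:pot} hold with this $f$ and $q_1=0$. If $\int^\infty\d r/f=\infty$, then $\Omega_+$ does not exist. Hence, if $\liminf r\theta>0$, then $\Omega_+$ exists if and only if $\int^\infty\d r/f<\infty$.
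\end{proposition}

\begin{proof}
Let $U_0(t)$ be given by \eqref{eq:U} with $Y_k(r)=\e^{\i kr}$. The asymptotics of the one-dimensional free evolution give
\begin{equation}\label{eq:free}
\|U(t)h-\e^{\i\pi/4}U_0(t)h\|\to0\quad\text{as }t\to\infty,\qquad h\in\vH_\aux.
\end{equation}
Suppose that $\Omega_+$ exists. Then $W_0=\slim\e^{\i tH}U_0(t)$ is an isometry. Its range lies in $\vH_{\rm c}$, since $U_0(t)\to0$ weakly.

Let $-\Delta_\gamma\zeta=\mu\zeta$ with $\mu>0$ and $\zeta\ne0$, and put $h_0(k)=a(k)\zeta$ with $0\ne a\in C_{\rm c}^\infty((0,\infty))$. We have $Y_k(r)\zeta=\e^{\i kr-\i\vartheta(r,k)}\zeta$, where for $k\in\operatorname{supp}a$ and a large $r_1$
\[
\vartheta(r,k)-\vartheta(r_1,k)=\int_{r_1}^r\bigl(k-(k^2-\mu/f)^{1/2}\bigr)\,\d r'.
\]
The first $k$-derivative of the right side is comparable to $-\int_{r_1}^r\d r'/f$, and the second is $O(\int_{r_1}^r\d r'/f)$. Integration by parts shows that $\e^{\i\vartheta(r,\cdot)}a\to0$ weakly in $L^2$ as $r\to\infty$. For compactly supported $h$, Plancherel's theorem in $t$ therefore gives
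\[
\frac1R\int_\R\inp{\widetilde U(t)h,1_{\{r<R\}}U_0(t)h_0}\,\d t=\frac1R\int_0^R\!\int\e^{\i\vartheta}\inp{h(k),h_0(k)}\frac{\d k}k\,\d r\longrightarrow0.
\]
We now compute this limit in a second way. By Lemma~\ref{l:norm}, $\widetilde U(t)h$ is bounded in $t$. By non-stationary phase, $\|1_{\{r<R\}}U_0(t)h_0\|\le C(1+|t|)^{-2}$ for $t\le0$ and for $t\ge CR$. For $t=yR$ with fixed $y>0$, the integrand tends to $\inp{W_+h,W_0(1_{\{k<1/y\}}h_0)}$ by \eqref{eq:free} and Theorem~\ref{t:main}. Integrating in $y$ we obtain $\inp{W_+h,W_0(h_0/k)}=0$. Thus $W_0(h_0/k)\perp\vH_{\rm c}$, a contradiction.

The last assertion follows from Theorem~\ref{t:short}, since a decreasing integrable function is $o(1/r)$.
\end{proof}

\section{Reduction of the proofs to three lemmas}\label{sec:red}

\subsection{Notation and statement of the lemmas}
We treat two cases together. In the \emph{modified case} $K_k$ is given by \eqref{eq:K}. In the \emph{unmodified case} $1/f$ is short-range and $K_k=k$. In both, $\|K_k(r)-k\|=O(f^{-1/2})$ locally uniformly in $k>0$.

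Let $\beta_0$ be a common short-range bound for the three quantities in Condition~\ref{c:pot}, for $\theta/f=-(1/f)'$, and in the unmodified case for $1/f$. Put
\[
\beta(r)=\beta_0(r)\Bigl(\int_r^\infty\beta_0\,\d r'+\sup_{[r,\infty)}\beta_0/\theta\Bigr)^{-1/2}.
\]
Then $\beta$ is continuous and integrable, $\beta_0=o(\beta)$ and $\beta=o(\theta)$.

Momenta $k$ range over a compact interval $I\subset(0,\infty)$, and constants are uniform in $k\in I$. The radius $r_1$ is large, depending on $I$, and such that any source term $\phi$ is supported in $\{r<r_1\}$. Inner products are antilinear in the first entry. A prime on a function of $r$ denotes $\partial_r$. We write $\inp B_u=\inp{u(r),Bu(r)}_\vG$, in the form sense if necessary, and
\[
n=\|u\|_\vG^2+\|u'\|_\vG^2,\qquad J=\Im\inp{u,u'}_\vG.
\]
By \eqref{eq:H}, the equation $(2H-k^2-\i\varepsilon)u=2\phi$ reads
\begin{equation}\label{eq:ODE}
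u''=(A+2q_2-k^2-\i\varepsilon)u\quad\text{for }r\ge r_1.
\end{equation}
Solutions are always locally in $H^2$.

\begin{lemma}\label{l:res}
\begin{enumerate}[\normalfont i),leftmargin=*]
\item $H$ has no positive eigenvalues.
\item For compactly supported $\phi\in\vH$ the limit $u_k$ exists in $H^2_\loc(M)$, locally uniformly in $k>0$. For $u=u_k$ and $r\ge r_1$ we have $J=2\Im\inp{\phi,u}_\vH$ and
\begin{gather}
\int_{r_1}^\infty(\beta n+\theta\inp L_u)\,\d r\le C,\qquad n\le C(1+\inp L_u),\label{eq:LAP}\\
\|u'-\i ku\|^2\le o(1)+C\inp L_u\quad\text{as }r\to\infty.\label{eq:rad}
\end{gather}
\item Let $r_1+1<R_j\to\infty$, and let $\eta_j\in C^\infty(S)$ be bounded in $\vG$. There are solutions $w_j\in H^2(\{r<R_j\})$ of $(2H-k^2)w_j=0$ with $kw_j-\i w_j'=\eta_j$ at $r=R_j$. They are relatively compact in $H^2_\loc(M)$, and the corresponding quantities $n(R_j)$ and $\int_{r_1}^{R_j}\beta n\,\d r$ are bounded.
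\end{enumerate}
\end{lemma}

We call a sequence $R_j\to\infty$ \emph{good} for $u=u_k$ if $\inp L_u(R_j)\to0$. Good sequences exist by \eqref{eq:LAP}, because $\int^\infty\theta\,\d r=\infty$. Countably many such functions $u$ have a common good sequence, as one sees by taking a weighted sum of the functions $\inp L_u$. Along a good sequence
\begin{equation}\label{eq:good}
\limsup n\le C,\qquad u'-\i ku\to0,\qquad k\|u\|^2\to2\Im\inp{\phi,u}_\vH.
\end{equation}

The next lemma involves a parameter $s>0$, on which $r_1$ does not depend. We write $\delta_s(r)$ for any nonnegative function with $\lim_{s\to0}\limsup_{r\to\infty}\delta_s(r)=0$.

\begin{lemma}\label{l:loc}
For $s>0$ and $r\ge r_1$ there are a function $P=P_s(r)$ of $A(r)$ with $0\le P\le1$, and bounded operators $X_k(r)$ and $Z(r)$ from $\vG$ and $\vG^2$ into a finite power of $\vG$, with the following properties. The operators $P$ and $Z$ do not depend on $k$. Let $k,\tilde k\in I$, let $\psi=Y_k\zeta$ with $\zeta\in\vG$, and let $u$ solve \eqref{eq:ODE} on $[r_1,R]$ with $\varepsilon=0$ and momentum $\tilde k$. Then:
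\begin{enumerate}[\normalfont i),leftmargin=*]
\item The function $\vW=\inp{\psi,P(K_ku-\i u')}$ satisfies
\[
\vW'=\i(\tilde k^2-k^2)\inp{\psi,Pu}+\inp{X_k\psi,Z(u,u')}.
\]
\item We have $\int_{r_1}^\infty\|X_k\psi\|^2\,\d r\le C_s\|\zeta\|^2$ and
\[
\int_{r_1}^R\|Z(u,u')\|^2\,\d r\le C_s\Bigl(n(r_1)+n(R)+\int_{r_1}^R\beta n\,\d r\Bigr).
\]
\item We have $\inp{1-P}_\psi\le\delta_s(r)$. If $u=u_k$ is as in Lemma~\ref{l:res}, then $\inp{1-P}_u\le\delta_s(r)+C_s\inp L_u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:norm}
If $h\in L^2(I;\vG)$, then $\sup_{t\in\R}\|\widetilde U(t)h\|<\infty$ and
\[
\limsup_{t\to\infty}\|\widetilde U(t)h\|\le\|h\|.
\]
\end{lemma}

These lemmas are proved in Section~\ref{sec:ver}. We first deduce the theorems.

\subsection{The generalized Fourier transform}
We prove Theorem~\ref{t:stat} except for the identity $\vF^*=W_+$.

\smallskip\noindent\emph{Step 1. Asymptotics.}
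Let $u=u_k$. Lemma~\ref{l:loc} ii), with $R$ running through a good sequence, gives
\begin{equation}\label{eq:Z}
\sup_{k\in I}\int_{r_1}^\infty\|Z(u_k,u_k')\|^2\,\d r<\infty.
\end{equation}
Put $\xi_s(r)=(2k)^{-1}Y_k^*P(K_ku-\i u')$, so that $\vW=2k\inp{\zeta,\xi_s(r)}$ when $\tilde k=k$. Integrating Lemma~\ref{l:loc} i) and taking the supremum over $\|\zeta\|\le1$, we get
\[
\|\xi_s(r')-\xi_s(r)\|^2\le C_s\int_r^{r'}\|Z(u,u')\|^2.
\]
Hence $\xi_s(r)$ is bounded uniformly in $k\in I$ and has a limit $\xi_s(\infty)$. Now
\[
K_ku-\i u'=2ku+(K_k-k)u-\i(u'-\i ku).
\]
So \eqref{eq:LAP}, \eqref{eq:rad} and Lemma~\ref{l:loc} iii) give
\begin{equation}\label{eq:xi}
\|\xi_s(\infty)-Y_k(r)^*u(r)\|^2\le\delta_s(r)+C_s\inp L_u.
\end{equation}
Letting $s\to0$, we see that $Y_k^*u$ converges along every good sequence, and that its limit is $\xi(k):=\lim_{s\to0}\xi_s(\infty)$. Also $\xi_s(\infty)$ is the limit of $Y_k^*Pu$ along a good sequence, so $\|\xi_s(\infty)\|\le\|\xi(k)\|$.

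By \eqref{eq:LAP} and dominated convergence, $f(R)^{-1}\int_{r_1}^R\inp L_uf'\,\d r\to0$. Thus \eqref{eq:xi} implies \eqref{eq:WKB}. Uniqueness of $\xi(k)$, and hence linearity in $\phi$, are clear from \eqref{eq:WKB}. As an iterated limit of continuous functions of $k$, $\xi$ is measurable.

\smallskip\noindent\emph{Step 2. Isometry.}
By Stone's formula and Lemma~\ref{l:res} ii), the spectral measure of $\phi$ on $(0,\infty)$ is absolutely continuous. In the variable $k$, with $\lambda=k^2/2$, it equals
\[
\pi^{-1}\Im\inp{\phi,u_k}\,k\,\d k=(2\pi)^{-1}k^2\|\xi(k)\|^2\,\d k=\|(\vF\phi)(k)\|^2\,\d k,
\]
where we used \eqref{eq:good}. For functions supported in $E$ we have $H\ge q$, and $q\to0$. By the decomposition principle the essential spectrum therefore lies in $[0,\infty)$. It follows that $\vH_{\rm c}=1_{(0,\infty)}(H)\vH$, that there is no singular continuous spectrum, and that $\vF$ extends to a partial isometry with initial space $\vH_{\rm c}$.

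For bounded Borel functions $\chi$, polarization gives $\vF^*\chi(k^2/2)\vF=\chi(H)P_{\rm c}$. Expanding the squared norm of the difference then gives
\begin{equation}\label{eq:inter}
\vF\chi(H)=\chi(k^2/2)\vF.
\end{equation}

\smallskip\noindent\emph{Step 3. Surjectivity.}
Choose a countable set $\mathcal D\subset C_{\rm c}^\infty(M)$ whose elements supported in $\{r<l\}$ are dense in $L^2(\{r<l\})$ for every integer $l\ge1$. If $h\perp\operatorname{Ran}\vF$, then by \eqref{eq:inter}, for almost every $k$, $h(k)$ is orthogonal to $(\vF\phi)(k)$ for all $\phi\in\mathcal D$. So it suffices to fix $k$ and show that a vector $\zeta$ with this property is zero.

Let $\psi=Y_k\zeta$, and let $R_j$ be good for all $u_k$ arising from $\mathcal D$. Choose $\eta_j\in C^\infty(S)$ with $\|\eta_j-\psi(R_j)\|\to0$, and let $w_j$ be as in Lemma~\ref{l:res} iii). For $\phi\in\mathcal D$, $u=u_k$ and large $j$, Green's formula gives, with boundary values at $r=R_j$,
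\[
2\inp{w_j,\phi}_\vH=\inp{w_j',u}-\inp{w_j,u'}=\inp{\i\eta_j,u}-\inp{w_j,u'-\i ku}\longrightarrow\inp{\i\zeta,\xi(k)}=0.
\]
By relative compactness, $w_j\to0$ in $H^2_\loc(M)$.

Let $\vW_j=\inp{\psi,P(K_kw_j-\i w_j')}$. Then $\vW_j(R)\to0$ for each fixed $R\ge r_1$, and by Lemma~\ref{l:loc} i) and ii)
\[
|\vW_j(R_j)-\vW_j(R)|^2\le C_s\int_R^\infty\|X_k\psi\|^2\,\d r.
\]
Letting $j\to\infty$ and then $R\to\infty$, we get $\vW_j(R_j)\to0$. But the boundary condition gives $\vW_j(R_j)=\inp P_\psi(R_j)+o(1)$. Taking $s\to0$ in Lemma~\ref{l:loc} iii), we conclude that $\zeta=0$. \qed

\subsection{The wave operators}
To finish the proofs of Theorems \ref{t:main} and \ref{t:stat} we show that
\begin{equation}\label{eq:goal}
\lim_{t\to\infty}\|\widetilde U(t)h-\e^{-\i tH}\vF^*h\|=0
\end{equation}
for $h$ with compact support in $(0,\infty)$. By surjectivity of $\vF$ and Lemma~\ref{l:norm}, we may assume that $h=\chi(k^2/2)\vF\phi$, where $\phi\in C_{\rm c}^\infty(M)$ and $\chi\in C_{\rm c}^\infty((0,\infty))$ is real. Then $\vF^*h=\chi(H)\phi$. Take $I$ to contain the support of $\chi(k^2/2)$.

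Put $v(t)=\widetilde U(t)h$ and $\check\chi(t)=(2\pi)^{-1}\int\e^{-\i t\lambda}\chi(\lambda)\,\d\lambda$, and let
\[
\Psi(t)=\frac1{2\pi\i}\int\e^{-\i t\lambda}\chi(\lambda)u_{\sqrt{2\lambda}}\,\d\lambda=\int_0^\infty\check\chi(t-t')\e^{-\i t'H}\phi\,\d t'.
\]
The second expression follows by writing the resolvent as a Laplace transform and using Lemma~\ref{l:res} ii). It shows that $\Psi(t)$ is bounded in $H^1(M)$, that it decays rapidly there as $t\to-\infty$, and that $\Psi(t)-\e^{-\i tH}\chi(H)\phi\to0$ as $t\to+\infty$.

Apply Lemma~\ref{l:loc} i) to $\psi=Y_kh(k)$ and $u=u_{\tilde k}$. Multiply by $\e^{\i t(k^2-\tilde k^2)/2}$ and integrate in $k$ and $\tilde k$ with the weights that define $v$ and $\Psi$. This gives
\begin{equation}\label{eq:cont}
2\partial_t\inp{v,P\Psi}_\vG+\partial_r\vW(t,r)=\inp{v_X,Z(\Psi,\Psi')},
\end{equation}
where $\vW(t,r)=\inp{v_K,P\Psi}-\i\inp{v,P\Psi'}$. Here $v_X$ and $v_K$ are defined by \eqref{eq:U} with $X_kY_k$ and $K_kY_k$ in place of $Y_k$.

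By Plancherel's theorem in $t$, Lemma~\ref{l:loc} ii) and \eqref{eq:Z}, the right side of \eqref{eq:cont} is integrable over $\R\times(r_1,\infty)$. Moreover $v(\cdot,r)$ and $v_K(\cdot,r)$ are bounded in $L^2(\R;\vG)$ uniformly in $r$, while $\int_{-\infty}^t\|\Psi\|_{H^1}^2\,\d t'<\infty$. Hence, for fixed $t$, $\int_{-\infty}^t|\vW(t',R')|\,\d t'\to0$ along some sequence $R'\to\infty$. Integrating \eqref{eq:cont} over $(-\infty,t)\times(R,R')$ we obtain
\[
2\int_R^\infty\inp{v(t),P\Psi(t)}_\vG\,\d r=\int_{-\infty}^t\vW(t',R)\,\d t'+o(1)\quad\text{as }R\to\infty,
\]
uniformly in $t$. Plancherel's theorem also gives
\[
\int_\R\vW(t',R)\,\d t'=\frac2{\i\sqrt{2\pi}}\int k\,\chi(k^2/2)\inp{h(k),\xi_s(R)}\,\d k.
\]
For fixed $R$ the Riemann--Lebesgue lemma gives $\int_0^R\|v(t,r)\|^2\,\d r\to0$ as $t\to\infty$. Regard $P_s$ as an operator on $\vH$ which is zero on $\{r<r_1\}$. Letting $t\to\infty$ and then $R\to\infty$, we find
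\[
\lim_{t\to\infty}\inp{v(t),P_s\Psi(t)}_\vH=\frac1{\i\sqrt{2\pi}}\int k\,\chi(k^2/2)\inp{h(k),\xi_s(\infty)}\,\d k.
\]
As $s\to0$ the right side tends to $\|h\|^2$ by dominated convergence. Since $0\le P_s\le1$,
\begin{align*}
\|v-\Psi\|^2&\le\|P_s^{1/2}(v-\Psi)\|^2+2\inp{v,(1-P_s)v}+2\inp{\Psi,(1-P_s)\Psi}\\
&\le2\bigl(\|v\|^2+\|\Psi\|^2-2\Re\inp{v,P_s\Psi}\bigr).
\end{align*}
We have $\|\Psi(t)\|\to\|h\|$ and, by Lemma~\ref{l:norm}, $\limsup\|v(t)\|\le\|h\|$. Letting $t\to\infty$ and then $s\to0$ proves \eqref{eq:goal}.

In the unmodified case $\widetilde U(t)=U_0(t)$, so \eqref{eq:free} gives $\Omega_+=\e^{\i\pi/4}W_+P_\aux$. The range of $\Omega_+$ is $\vH_{\rm c}$ and $U(t)$ is unitary, so $\widetilde\Omega_+$ exists and equals $\Omega_+^*$. This proves Theorem~\ref{t:short}. \qed

\section{Verification of the lemmas}\label{sec:ver}

\subsection{Monotonicity computations}
Inequalities involving $A'$ or $L'$ are meant for forms on $H^1(S)$. Put
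\[
\omega(r)=\exp\int_r^\infty\beta\,\d r',\qquad T=\omega(1+fA),\qquad b=\frac1{\omega f}.
\]
Then $A=bT-1/f$ and $b'=(\beta-\theta)b$, so that $-\theta/f\le b'\le0$ for large $r$.

\begin{lemma}\label{l:mon}
For large $r$,
\[
-A'\ge\tfrac12\theta L-C\beta_0,\qquad T\ge\tfrac12,\qquad 0\le-T'\le C\theta f^mT.
\]
\end{lemma}

\begin{proof}
Let $D=\d_S-\frac12\d_S\ln\rho$, so that $\inp L_\zeta=\int_S|D\zeta|_\ell^2\,\d S$. Since $\partial_r\ell=2\nabla^2r$ and $\partial_r\ln\rho=\Delta r$, we have, raising indices with $\ell$,
\[
\inp{L'}_\zeta=-2\int_S(\nabla^2r)(\overline{D\zeta},D\zeta)\,\d S-\Re\int_S\ell(\overline{D\zeta},\nabla'\Delta r)\,\zeta\,\d S.
\]
The last integral is bounded by $\beta_0f^{-1/2}\|L^{1/2}\zeta\|\|\zeta\|\le\frac12\beta_0\inp{L+1/f}_\zeta$. For large $r$ we have $|fq_1|\le\frac14$, and hence $|\partial_rq_1|\le2\beta_0$ and $1+fA\ge\frac12+fL$. With \eqref{eq:conv} this gives the first two claims. It also shows that
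\[
(1+fA)'=f(L'+\theta L)+2\partial_r(fq_1)
\]
lies between $-C\theta f^m(1+fA)$ and $C\beta_0(1+fA)$. The last claim follows from $\omega'=-\beta\omega$, $\beta_0=o(\beta)$ and $\beta=o(\theta)$.
\end{proof}

For a solution $u$ of \eqref{eq:ODE} define
\[
\Phi=\|u'\|^2+\inp{k^2-A}_u,\qquad \vN=\beta n+\tfrac14\theta\inp L_u.
\]
The function $\Phi$ is locally absolutely continuous. By the trace theorem, $\Phi(r)$ depends continuously on $u$ in $H^2$ near $S_r$. We compute $J'=-\varepsilon\|u\|^2$ and
\begin{equation}\label{eq:Phi}
\Phi'=-\inp{A'}_u+4\Re\inp{u',q_2u}-2\varepsilon J\ge\tfrac12\theta\inp L_u-C\beta_0n-2\varepsilon J.
\end{equation}
Since $q_1\to0$, for $r\ge r_1$ we have
\begin{equation}\label{eq:n}
\Phi\le Cn,\qquad n\le C_0(\Phi+\inp L_u).
\end{equation}
Let $\Theta=\exp(2C_0\int_{r_1}^r\beta\,\d r')$, which increases from $1$ to a finite limit. Take $r_1$ so large that $C\beta_0\le\beta$ and $2C_0\beta\le\theta/4$ for $r\ge r_1$. Then \eqref{eq:Phi} and \eqref{eq:n} give
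\begin{equation}\label{eq:Theta}
(\Theta\Phi)'\ge\vN-2\varepsilon\Theta J.
\end{equation}

\subsection{Proof of Lemma \ref{l:res}}
We use the unique continuation theorem \cite{Ar}: if $u\in H^2_\loc(M)$ satisfies $|\Delta u|\le C|u|$ and vanishes on a nonempty open set, then $u=0$.

\begin{lemma}\label{l:Rellich}
If $0\ne u\in H^2_\loc(M)$ solves $(2H-k^2)u=0$, then $\liminf_{r\to\infty}\Phi>0$.
\end{lemma}

\begin{proof}
By unique continuation, $u(r_2)\ne0$ for some $r_2\ge r_1$. For $r\ge r_2$ put $w=\e^\varphi u$, where
\[
\varphi'(r)=\Bigl(\mu-\frac{\epsilon}{1+\mu}\ln\frac{f(r)}{f(r_2)}\Bigr)_+,\qquad \mu,\epsilon>0.
\]
Then $w''=2\varphi'w'+(\varphi''-\varphi'^2+A+2q_2-k^2)w$. Hence $G=\|w'\|^2+\inp{k^2+\varphi'^2-A}_w$ satisfies
\[
G'=4\varphi'\|w'\|^2+2\Re\inp{w',(\varphi''+2q_2)w}+\inp{2\varphi'\varphi''-A'}_w.
\]
We have $0\le\varphi'\le\mu$ and $(1+\mu)|\varphi''|\le\epsilon\theta$. By Lemma~\ref{l:mon},
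\[
G'+\tfrac12\theta G\ge(c_0\theta-C\beta_0-C\epsilon\theta)(\|w\|^2+\|w'\|^2),
\]
with $c_0>0$ and $C$ independent of $\mu$. So for $\epsilon$ small and $r_1$ large, both independent of $\mu$, the function $f^{1/2}G$ is nondecreasing. At $r_2$ we have
\[
\e^{-2\varphi}G=\Phi+\mu(\|u\|^2)'+2\mu^2\|u\|^2,
\]
which is positive for large $\mu$. Since $f\to\infty$, $\varphi'$ vanishes for large $r$, and there $\Phi=\e^{-2\varphi}G>0$. Finally $\Theta\Phi$ is nondecreasing by \eqref{eq:Theta}.
\end{proof}

For $u\in H^1(M)$ the functions $n$ and $\inp L_u$ are integrable, because $\Delta r$ is bounded. So Lemma~\ref{l:Rellich} proves part i).

\begin{lemma}\label{l:comp}
Let $k_j\in I$, $\varepsilon_j\to0$ and $R_j\to\infty$, where $R_j=\infty$ is allowed. Let $u_j$ solve $(2H-k_j^2-\i\varepsilon_j)u_j=2\phi$ on $\{r<R_j\}$, and put $N_j=\|u_j\|_{L^2(\{r<r_1+1\})}$. Suppose
\begin{equation}\label{eq:hyp}
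\Theta\Phi_j(r)+\int_r^{R_j}\vN_j\,\d r'\le C(1+N_j)\quad\text{for }r_1\le r<R_j.
\end{equation}
Then $N_j$ and $\int_{r_1}^{R_j}\vN_j\,\d r$ are bounded, and $(u_j)$ is relatively compact in $H^2_\loc(M)$.
\end{lemma}

\begin{proof}
Interior elliptic estimates give $|\Phi_j(r_1)|\le C(1+N_j)^2$. By \eqref{eq:hyp} the same bound holds for $\int_{r_1}^{R_j}\vN_j\,\d r$. Thus $u_j/(1+N_j)$ is bounded in $L^2_\loc$. By the equation and Rellich's embedding theorem it is relatively compact in $H^2_\loc$. If $N_j\to\infty$ along a subsequence, a limit point is a nonzero solution of $(2H-k^2)u=0$ for some $k\in I$. By \eqref{eq:hyp} it has $\Phi\le0$ on $[r_1,\infty)$, contrary to Lemma~\ref{l:Rellich}.
\end{proof}

\noindent\emph{Proof of part ii).}
Let $u=(H-k^2/2-\i\varepsilon/2)^{-1}\phi$ with $0<\varepsilon\le1$. Then $\varepsilon\|u\|_\vH^2=2\Im\inp{\phi,u}$, and so $\varepsilon\|u\|_{H^1}^2\le C|\inp{\phi,u}|$. The functions $\Phi$ and $J$ are integrable, and $J(r)=\varepsilon\int_r^\infty\|u\|^2\,\d r'$. Integration of \eqref{eq:Theta} gives
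\[
\Theta\Phi(r)+\int_r^\infty\vN\,\d r'\le C|\inp{\phi,u}|.
\]
So Lemma~\ref{l:comp} applies to any sequence $(k_j,\varepsilon_j)\to(k,0)$. By \eqref{eq:n}, every limit point satisfies \eqref{eq:LAP}, with a constant uniform in $k\in I$. By Green's formula it satisfies $J=2\Im\inp{\phi,u}$.

To obtain \eqref{eq:rad} we return to $\varepsilon>0$. Below, $o(1)$ refers to $r\to\infty$ and is uniform along the sequence. Integrating \eqref{eq:Phi} and using $\beta_0=o(\beta)$, we get
\[
\Phi(r)\le o(1)+2\varepsilon\int_r^\infty J\,\d r'\le o(1)+\frac\varepsilon k\int_r^\infty(\|u'\|^2+k^2\|u\|^2)\,\d r'.
\]
The identity $(\Re\inp{u,u'})'=\|u'\|^2+\inp{L+2q-k^2}_u$ gives
\[
\int_r^\infty\|u'\|^2\,\d r'\le n(r)+(k^2+o(1))\int_r^\infty\|u\|^2\,\d r'.
\]
Hence $\Phi(r)\le2kJ(r)+o(1)+\varepsilon n(r)/k$, and a limit point satisfies $\Phi\le2kJ+o(1)$. Since $\|u'-\i ku\|^2=\Phi-2kJ+\inp A_u$, this and \eqref{eq:LAP} prove \eqref{eq:rad}.

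Let $w$ be the difference of two limit points at the same $k$. It solves the homogeneous equation, so its flux $J$ is zero. Along a sequence that is good for both limit points,
\[
\|w'\|^2+k^2\|w\|^2=\|w'-\i kw\|^2\to0.
\]
By \eqref{eq:n} and Lemma~\ref{l:Rellich}, $w=0$. The limit is thus the same for all sequences $(k_j,\varepsilon_j)\to(k,0)$, which gives locally uniform convergence.

\smallskip\noindent\emph{Proof of part iii).}
This is a Robin problem on a compact manifold with boundary. It is Fredholm of index zero, and its solutions with smooth boundary data lie in $H^2$. Green's formula gives $J(R_j)=0$ for any solution, so
\[
k^2\|w_j(R_j)\|^2+\|w_j'(R_j)\|^2=\|\eta_j\|^2.
\]
If $\eta_j=0$, the extension of $w_j$ by zero is a solution on $M$, and it vanishes by unique continuation. So the problem is uniquely solvable. The identity also bounds $n(R_j)$, and hence bounds $\Phi(R_j)$ from above. Integrating \eqref{eq:Theta} gives \eqref{eq:hyp}, and Lemma~\ref{l:comp} applies with $\phi=0$. \qed

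\subsection{Proof of Lemma \ref{l:loc}}\label{ss:loc}
For $s>0$ and $r\ge r_1$ put $F_s=(1+sT)^{-1}$. This family is $C^1$ in norm, and $F_s'=-sF_sT'F_s\ge0$ by Lemma~\ref{l:mon}.

\smallskip\noindent\emph{Step 1. Estimates for $\psi$.}
Since $K_k$ commutes with $F_s$, we have $(\inp{F_s}_\psi)'=\inp{F_s'}_\psi\ge0$. Moreover $F_s(r_1)\to1$ strongly as $s\to0$. Therefore
\begin{equation}\label{eq:psi}
\int_{r_1}^\infty\inp{F_s'}_\psi\,\d r\le\|\zeta\|^2,\qquad \inp{1-F_s}_\psi\le\delta_s(r).
\end{equation}

\smallskip\noindent\emph{Step 2. Estimates for $u$.}
Let $u$ solve \eqref{eq:ODE} with $\varepsilon=0$ and momentum $k$. Put
\[
\Phi_s=\inp{F_s}_{u'}+\inp{B_s}_u,\qquad B_s=F_s(k^2-A)=(k^2+1/f)F_s-\frac bs(1-F_s).
\]
Since $b'\le0$,
\[
B_s'=(k^2+1/f+b/s)F_s'-\frac\theta fF_s-\frac{b'}s(1-F_s)\ge k^2F_s'-\beta.
\]
The equation gives $F_su''+B_su=2F_sq_2u$. Hence
\begin{equation}\label{eq:Phis}
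\Phi_s'\ge\inp{F_s'}_{u'}+k^2\inp{F_s'}_u-C\beta n,
\end{equation}
with $C$ independent of $s$. As $|\Phi_s|\le C_sn$, integration gives
\begin{equation}\label{eq:u1}
\int_{r_1}^R\bigl(\inp{F_s'}_{u'}+\inp{F_s'}_u\bigr)\,\d r\le C_s\Bigl(n(r_1)+n(R)+\int_{r_1}^R\beta n\,\d r\Bigr).
\end{equation}

Now let $u=u_k$. By \eqref{eq:Theta}, $\Theta\Phi$ is nondecreasing, and it is bounded along a good sequence. So $\Phi$ has a finite limit at infinity. For $r\ge R\ge r_1$, \eqref{eq:Phis} gives
\[
(\Phi-\Phi_s)(r)\le(\Phi-\Phi_s)(R)+\Phi(r)-\Phi(R)+C\int_R^\infty\beta n\,\d r'.
\]
The first term on the right tends to zero as $s\to0$, since $u(R)$ is in the form domain of $A(R)$. The other terms are small for large $R$, uniformly in $r$ and $s$. Thus $\Phi-\Phi_s\le\delta_s(r)$. On the other hand, $A+1/f\ge0$ implies
\[
\Phi-\Phi_s\ge k^2\inp{1-F_s}_u-\inp{A+1/f}_u.
\]
With \eqref{eq:LAP} we conclude that
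\begin{equation}\label{eq:u2}
\inp{1-F_s}_u\le\delta_s(r)+C\inp L_u.
\end{equation}

\smallskip\noindent\emph{Step 3. Construction of $P$.}
We construct $P$ so that, with $Q=K_kP$,
\begin{gather}
P'=\sum_jc_jF_{js}'+O(\beta),\qquad Q'=\sum_jd_jF_{js}'+O(\beta),\label{eq:P1}\\
(k^2-A-K_k^2)P=O(\beta),\qquad 1-P\le\sum_j(1-F_{js})+o(1).\label{eq:P2}
\end{gather}
Here $j$ runs over a finite set of positive integers independent of $s$, and $c_j,d_j$ are bounded real scalar functions. The errors are in operator norm and may depend on $s$.

In the unmodified case take $P=F_s$. The only point to check is that $\|AF_s\|\le C_s/f=O(\beta)$.

In the modified case fix an integer $N\ge2m+2$. Fix also a smooth function $0\le\chi_0\le1$ which is $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put
\[
c=f^{-1/2},\qquad P_0=\prod_{j=1}^{N+2}F_{js},\qquad P=P_0\,\chi_0(A/c).
\]
For large $r$ we have $c\le k^2/2$, and then $(k^2-A-K_k^2)P=0$. Both $P$ and $Q$ have the form $P_0\chi_0(A/c)\kappa(A)$, where $\kappa(a)=1$ or $\kappa(a)=(k^2-a)^{1/2}$. They are $C^1$ in norm, being functions of $r$ and $T^{-1}$ that are $C^1$ in the first variable and smooth in the second. Let $p$ be the Taylor polynomial of $\kappa$ at $0$ of degree $N-1$, and split
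\[
\chi_0(a/c)\kappa(a)=p(a)+\varrho(r,a).
\]

Since $A=bT-1/f$, the operator $P_0p(A)$ is a proper rational function of $T$ with simple poles. Partial fractions give
\[
P_0p(A)=\sum_jc_j\,p\Bigl(-\frac b{js}-\frac1f\Bigr)F_{js},
\]
where the $c_j$ are the constant coefficients for $p=1$. The coefficients in this sum are bounded and have derivatives $O(\theta/f)$. So this part has a derivative of the form \eqref{eq:P1}.

It remains to treat $P_0\varrho(r,A)=\Gamma(r,T)$, where
\[
\Gamma(r,y)=\varrho(r,by-1/f)\prod_{j=1}^{N+2}(1+jsy)^{-1},\qquad y\ge\tfrac12.
\]
For $a\ge-1/f$ and $l=0,1,2$ we have
\[
|\partial_a^l\varrho|\le Cc^{-N}|a|^{N-l},\qquad |\partial_r\varrho|\le C\theta c^{-N}|a|^N.
\]
For $a\le c/2$ this is Taylor's theorem. For $a\ge c/2$ it follows by estimating $\chi_0\kappa$ and $p$ separately, using $1+a\le Ca/c$. With $a=by-1/f$ we have $|a|\le3y/f$, $|\partial_ya|\le1/f$ and $|\partial_ra|\le3\theta y/f$. Hence
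\[
|\partial_y^l\Gamma|\le C_sf^{-N/2}y^{-2-l}\quad(l=0,1,2),\qquad |\partial_r\Gamma|\le C_s\theta f^{-N/2}.
\]
The case $l=0$ gives $\|P-P_0\|\to0$, which proves the second part of \eqref{eq:P2}.

These bounds also show that $x\mapsto\Gamma(r,1/x)$ has two derivatives of size $O(f^{-N/2})$ on $(0,2]$. So it extends to a function $\widetilde\Gamma$ with $\|\widetilde\Gamma\|_{H^2(\R)}\le C_sf^{-N/2}$. For bounded self-adjoint $B_1,B_2$ we have $\|\e^{\i zB_1}-\e^{\i zB_2}\|\le|z|\|B_1-B_2\|$ for real $z$, and Fourier inversion gives
\[
\|\widetilde\Gamma(B_1)-\widetilde\Gamma(B_2)\|\le C\|\widetilde\Gamma\|_{H^2(\R)}\|B_1-B_2\|.
\]
By Lemma~\ref{l:mon}, $\|(T^{-1})'\|\le C\theta f^m$. Therefore
\[
\Bigl\|\frac\d{\d r}\Gamma(r,T(r))\Bigr\|\le C_s\theta f^{m-N/2}\le C_s\theta/f=O(\beta),
\]
and \eqref{eq:P1} follows.

\smallskip\noindent\emph{Step 4. Conclusion.}
Differentiate $\vW=\inp{\psi,Qu-\i Pu'}$, using $\psi'=\i K_k\psi$ and $u''=(A+2q_2-\tilde k^2)u$. The two terms $\pm\inp{\psi,Qu'}$ cancel, and
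\begin{align*}
\vW'={}&\i(\tilde k^2-k^2)\inp{\psi,Pu}+\inp{\psi,Q'u-\i P'u'}\\
&+\i\inp{\psi,(k^2-A-K_k^2)Pu-2Pq_2u}.
\end{align*}
Let $Z(u,u')$ have the components $\beta^{1/2}u$, $\beta^{1/2}u'$, $(F_{js}')^{1/2}u$ and $(F_{js}')^{1/2}u'$. By \eqref{eq:P1} and \eqref{eq:P2}, the last two terms in $\vW'$ add up to $\inp{X_k\psi,Z(u,u')}$, where
\[
\|X_k\psi\|^2\le C_s\Bigl(\beta\|\psi\|^2+\sum_j\inp{F_{js}'}_\psi\Bigr).
\]
This proves i). Part ii) follows from \eqref{eq:psi} and \eqref{eq:u1}. Part iii) follows from \eqref{eq:psi}, \eqref{eq:u2}, \eqref{eq:P2} and \eqref{eq:LAP}. \qed

\subsection{Proof of Lemma \ref{l:norm}}
Fix $t$, and for $y\in\R$ put
\[
v(r,y)=(2\pi)^{-1/2}\int_I\e^{\i ky-\i tk^2/2}Y_k(r)h(k)\,\d k.
\]
Then $v(r,0)=(\widetilde U(t)h)(r)$, $\|v(r,y)\|\le C\|h\|$ and $\int\|v(r,y)\|^2\,\d y=\|h\|^2$.

Choose a real function $\chi_1\in C_{\rm c}^\infty((0,\infty))$ with $\chi_1=1$ on $I$. For $r\ge R$ and $R$ large, the first three $k$-derivatives of $\chi_1(k)(K_k(r)-k)$, and the function itself, are $O(f(R)^{-1/2})$ in norm. Hence
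\[
\partial_rv=\partial_yv+\i Bv,\qquad (Bv)(r,y)=\int\hat B(r,z)v(r,y+z)\,\d z,
\]
where $B$ is self-adjoint on $L^2(\R;\vG)$ and $\|\hat B(r,z)\|\le Cf(R)^{-1/2}(1+|z|)^{-3}$. For $a\in\R$ let $\Pi$ be multiplication by $1_{\{y<a\}}$. Then
\[
\frac\d{\d r}\|\Pi v\|^2=\|v(r,a)\|^2+2\Re\inp{\Pi v,\i B(1-\Pi)v}.
\]
Only $z>0$ and $a-z<y<a$ contribute to the last term. Put
\[
\Lambda=\sup_{a\in\R}\int_R^{R'}\|v(r,a)\|^2\,\d r<\infty.
\]
Integrating over $[R,R']$ and using the Cauchy--Schwarz inequality in $r$, we get
\[
\Lambda\le\|h\|^2+Cf(R)^{-1/2}\Lambda\int_0^\infty z(1+z)^{-3}\,\d z.
\]
Letting $R'\to\infty$ gives, for large $R$ and all $t$,
\[
\int_R^\infty\|(\widetilde U(t)h)(r)\|^2\,\d r\le\bigl(1-Cf(R)^{-1/2}\bigr)^{-1}\|h\|^2.
\]
The integral over $(0,R)$ is bounded in $t$, and it tends to zero as $t\to\infty$ by the Riemann--Lebesgue lemma. Since $f(R)\to\infty$, the lemma follows. \qed

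\end{document}
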